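# A direct proof that di-skew braces solve the Yang–Baxter equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albano and Stefanelli proved that every di-skew brace gives a bijective non-degenerate set-theoretic solution of the Yang–Baxter equation, whose derived shelf is the conjugation rack. We give a short proof from the axioms. The solution is described by two equations containing no inverses, and a single product rule yields both the braid relation and right non-degeneracy. We then prove their hemi-semidirect decomposition of the solution directly.

## 1. The theorem and its background

### Definitions

A *disemigroup* is a set $D$ with two associative operations $\vdash,\dashv$ such that

$$
(a\vdash b)\dashv c=a\vdash(b\dashv c),\qquad
(a\vdash b)\vdash c=(a\dashv b)\vdash c,\qquad
a\dashv(b\vdash c)=a\dashv(b\dashv c).
\tag{1}
$$

A *bar-unit* is an element $e$ with $e\vdash a=a=a\dashv e$ for all $a$. A *generalized digroup* is a disemigroup that has a bar-unit and in which, for every bar-unit $e$ and every $a$, there are unique $i,j$ with

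$$i\dashv a=e=a\vdash j.$$

In the expressions $a^{-1}\vdash x$ and $x\dashv a^{-1}$, the symbol $a^{-1}$ denotes any such $i$ or $j$. Step 1 below shows that the choice does not matter.

A *right group* $(D,\circ)$ is a semigroup whose left translations are bijective. We write $a^-\circ b$ for the unique $x$ with $a\circ x=b$.

A *di-skew brace* is a generalized digroup with a right group operation $\circ$ such that

$$a\circ(b\vdash c)=(a\circ b)\vdash a^{-1}\vdash(a\circ c),\tag{D1}$$

$$a\circ(b\dashv c)=(a\circ b)\dashv a^{-1}\dashv(a\circ c),\tag{D2}$$

$$(a\vdash b)\circ c=(a\dashv b)\circ c.\tag{D3}$$

Skew braces [GV] are the case in which $\vdash$ and $\dashv$ coincide.

For a map $r:D^2\to D^2$, write $r(a,b)=(\lambda_a(b),\rho_b(a))$, $r_1=r\times\mathrm{id}$ and $r_2=\mathrm{id}\times r$. Maps are composed from right to left. The map $r$ is a *solution* if $r_1r_2r_1=r_2r_1r_2$. It is *left non-degenerate* if every $\lambda_a$ is bijective, *right non-degenerate* if every $\rho_b$ is bijective, and *non-degenerate* if both hold. The *derived shelf* of a left non-degenerate solution has the operation

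$$a\triangleright b=\lambda_a\rho_{\lambda_b^{-1}(a)}(b).$$

**Theorem 1** (Albano–Stefanelli [AS, Theorem 2.11]). *Let $(D,\vdash,\dashv,\circ)$ be a di-skew brace, and put $\lambda_a(b)=a^{-1}\vdash(a\circ b)$. Then*

$$r(a,b)=\bigl(\lambda_a(b),\ \lambda_a(b)^-\circ(a\dashv\lambda_a(b))\bigr)$$

*is a bijective non-degenerate solution. Its derived shelf is the conjugation rack $a\triangleright b=a^{-1}\vdash b\dashv a$.*

### Previous work

The only earlier proof known to me is the one in [AS]. It has three stages.

1. Using the calculus of one-sided inverses, it shows that $\lambda$ is an action of $(D,\circ)$ by automorphisms and a *twist* of the conjugation rack. This rack goes back to Kinyon [K].
2. It obtains the braid relation from the twist theorem of Doikou, Rybołowicz and Stefanelli [DRS, Theorem 2.15], which is proved by checking the three component identities.
3. It reduces right non-degeneracy, by a criterion of Rump [R], to bijectivity of the square map $a\mapsto\lambda_a^{-1}(a)$. To invert that map, it decomposes both $(D,\vdash)$ and $(D,\circ)$ into a group and a set of idempotents, and compares the two decompositions.

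The later paper [AFMS] also uses the twist method, for the related class of $RG$-semibraces.

For groups, the classical argument of Lu, Yan and Zhu [LYZ] rests on the identity $\lambda_a(b)\circ\rho_b(a)=a\circ b$ and on two-sided cancellation. Neither is available for di-skew braces. For example, take $a\vdash b=a\circ b=b$ and $a\dashv b=a$ on a set with at least two elements. Then $r$ is the flip, and both properties fail.

### What is new

The contribution is a shorter, self-contained proof of Theorem 1 at full strength. It uses no twist theorem, no square map and no decomposition of $D$. It does not assume the theorem for skew braces, or even that conjugation is self-distributive.

Its main ingredient is the product rule in Step 3. This rule is the analogue of one of the axioms for braiding operators in [LYZ]. Its consequence $\rho_{b\circ c}=\rho_c\rho_b$ is familiar for skew braces [B, Lemma 2.4]. The new observation is that, for di-skew braces, the rule has a three-line proof and replaces both stages 2 and 3 above.

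Section 3 proves the other principal result of [AS], the hemi-semidirect decomposition. It is not needed for Theorem 1. No cited result is used in either proof.

## 2. Proof of Theorem 1

The symbol $*$ stands for either $\vdash$ or $\dashv$, with the same choice throughout a formula. Associativity and (1) give

$$
(a\vdash b)*c=a\vdash(b*c),\qquad (a\dashv b)*c=a*(b\vdash c).
\tag{2}
$$

### Step 1. Removing the inverses

Put $L_a(x)=a\vdash x$ and $R_a(x)=x\dashv a$. Associativity and (1) give $L_{a*b}=L_aL_b$ and $R_{a*b}=R_bR_a$. If $i\dashv a=e=a\vdash j$ for a bar-unit $e$, then

$$L_iL_a=\mathrm{id}=L_aL_j,\qquad R_aR_i=\mathrm{id}=R_jR_a.$$

So $L_a$ and $R_a$ are bijective, with inverses $x\mapsto a^{-1}\vdash x$ and $x\mapsto x\dashv a^{-1}$.

The definition of $\lambda$ and the axioms (D1), (D2) now read

$$
a\circ b=a\vdash\lambda_a(b),\qquad a\circ(b*c)=(a\circ b)*\lambda_a(c),
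\tag{3}
$$

where for (D2) we used the last identity in (1). The map $\lambda_a$ is bijective, being the composite of $x\mapsto a\circ x$ and $L_a^{-1}$. By (3) and (2),

$$a\vdash\lambda_a(b*c)=(a\vdash\lambda_a(b))*\lambda_a(c)=a\vdash\bigl(\lambda_a(b)*\lambda_a(c)\bigr).$$

Cancelling $a$ shows that $\lambda_a$ is an automorphism of $(D,\vdash,\dashv)$.

The definition of $r$ becomes

$$
r(a,b)=(u,v)\quad\Longleftrightarrow\quad a\circ b=a\vdash u\ \text{ and }\ u\circ v=a\dashv u.
\tag{4}
$$

### Step 2. Bijectivity and the derived operation

Given $(u,v)$, the second equation in (4) has a unique solution $a$, and then the first has a unique solution $b$. Hence $r$ is bijective.

Write $r(b,\lambda_b^{-1}(a))=(a,v)$. Then $a\circ v=b\dashv a$ by (4), so

$$a\triangleright b=\lambda_a(v)=a^{-1}\vdash b\dashv a.$$

### Step 3. The product rule

**Lemma.** *If $r_2r_1(a,b,c)=(u,v,y)$, then $r(a,b\circ c)=(u\circ v,y)$.*

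*Proof.* The hypothesis says that $r(a,b)=(u,x)$ and $r(x,c)=(v,y)$ for some $x$. Since $u\circ x=a\dashv u$, identities (3) and (2) give

$$u\circ(x*v)=(a\dashv u)*\lambda_u(v)=a*(u\circ v).$$

Use this once for each choice of $*$, together with (4) and (D3):

$$
\begin{aligned}
a\circ b\circ c&=(a\vdash u)\circ c=(a\dashv u)\circ c=u\circ x\circ c=u\circ(x\vdash v)=a\vdash(u\circ v),\\
u\circ v\circ y&=u\circ(x\dashv v)=a\dashv(u\circ v).
\end{aligned}
$$

By (4), these two equations are the assertion. ∎

### Step 4. The braid relation

Fix $a,b,c$, and abbreviate $\lambda_a(t)$ to $t'$. Let $r(b,c)=(p,q)$, so that $b\circ c=b\vdash p$ and $p\circ q=b\dashv p$. Write

$$r_2r_1(a,b,c)=(b',v,y),\qquad r_2r_1(a,p,q)=(p',w,z).$$

We must show that $r_1$ sends the first triple to the second. The lemma gives

$$r(a,b\vdash p)=(b'\circ v,\,y),\qquad r(a,b\dashv p)=(p'\circ w,\,z).$$

Since $\lambda_a$ is an automorphism, the first coordinates say that

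$$b'\circ v=b'\vdash p',\qquad p'\circ w=b'\dashv p'.$$

By (4), this is exactly $r(b',v)=(p',w)$. Again by (4), the second coordinates satisfy

$$(b'\vdash p')\circ y=a\dashv(b'\vdash p'),\qquad (b'\dashv p')\circ z=a\dashv(b'\dashv p').$$

The right sides agree by (1), so (D3) and left cancellation give $y=z$. Thus $r_1r_2r_1=r_2r_1r_2$.

### Step 5. Right non-degeneracy

The second coordinate in the lemma gives $\rho_{b\circ c}=\rho_c\rho_b$.

Let $e$ be any bar-unit and let $a\in D$. Then $f=\lambda_a(e)$ is a bar-unit, because $\lambda_a$ is an automorphism. By (3) and (D3),

$$a\circ e\circ x=(a\vdash f)\circ x=(a\dashv f)\circ x=a\circ x.$$

Cancelling $a$ shows that every bar-unit is a left identity for $\circ$. In particular $f\circ a=a=a\dashv f$, so (4) gives $r(a,e)=(f,a)$. Hence $\rho_e=\mathrm{id}$.

Given $b$, choose $c,d$ with $b\circ c=e=c\circ d$. Then

$$\rho_c\rho_b=\mathrm{id}=\rho_d\rho_c.$$

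So $\rho_c$ is bijective, and therefore so is $\rho_b=\rho_c^{-1}$. This proves Theorem 1. ∎

**Remark 1.** For completeness, here is the check that conjugation is a rack. The map $C_a:x\mapsto a\triangleright x$ is the bijection $L_a^{-1}R_a$. By (1), every $L_a$ commutes with every $R_b$, so $C_{a*b}=C_bC_a$. The element $a\triangleright b$ is characterized by

$$a\vdash(a\triangleright b)=b\dashv a.\tag{5}$$

Applying $C$ to both sides gives $C_{a\triangleright b}C_a=C_aC_b$, which is self-distributivity.

**Remark 2.** Steps 3 and 4 use neither bar-units nor the invertibility of $R_a$. Thus (4) defines a left non-degenerate solution whenever $(D,\vdash,\dashv)$ is a disemigroup, $(D,\vdash)$ and $(D,\circ)$ are right groups, and (3) and (D3) hold. When $\vdash$ and $\dashv$ coincide, these are the left $RG$-semibraces of [AFMS].

## 3. The hemi-semidirect decomposition

Let $(G,+,\bullet)$ be a skew brace. That is, both operations are group laws, and

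$$g\bullet(h+k)=(g\bullet h)+\varphi_g(k),\qquad\text{where }\ \varphi_g(k)=-g+(g\bullet k).$$

Its solution $r_G(g,h)=(k,\ell)$ is defined by $g\bullet h=g+k=k\bullet\ell$.

A *hemi-semidirect pair* with coefficients in a set $E$ consists of maps $\psi,\sigma:G\to\operatorname{Sym}(E)$ such that, whenever $r_G(g,h)=(k,\ell)$,

$$
\psi_{-g+h+g}\,\psi_g=\psi_g\psi_h,\qquad
\sigma_g\sigma_h=\sigma_k\sigma_\ell,\qquad
\sigma_g\psi_h=\psi_k\sigma_g.
\tag{6}
$$

The *hemi-semidirect product* of [AS] is the solution on $G\times E$ whose first component and derived shelf are

$$
\Lambda_{(g,e)}(h,f)=(\varphi_g(h),\sigma_g(f)),\qquad
(g,e)\triangleright(h,f)=(-g+h+g,\psi_g(f)).
\tag{7}
$$

These data determine the solution, since every left non-degenerate solution satisfies $\rho_b(a)=\lambda_{\lambda_a(b)}^{-1}(\lambda_a(b)\triangleright a)$.

**Theorem 2** ([AS, Theorem 4.10]). *Let $D$ be a di-skew brace, let $E$ be its set of bar-units, and fix $0\in E$. Then $G=D\vdash0$ is a skew brace under*

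$$g+h=g\vdash h,\qquad g\bullet h=(g\circ h)\vdash0.$$

*The maps $\psi_g(e)=g^{-1}\vdash e\dashv g$ and $\sigma_g(e)=\lambda_g(e)$ form a hemi-semidirect pair. The map $(g,e)\mapsto g\vdash e$ is an isomorphism from the hemi-semidirect product to $(D,r)$.*

*Proof.* Put $\pi(a)=a\vdash0$. This map fixes $G$ pointwise. Since $a=a\dashv0$, Step 1 and (D3) show that

$$L_a,\ R_a,\ C_a,\ \lambda_a\ \text{ and }\ x\mapsto a\circ x\ \text{ are unchanged when $a$ is replaced by $\pi(a)$}.\tag{8}$$

In particular, $E=\pi^{-1}(0)$.

*The skew brace.* By (8), (3) and the fact that $\lambda_a(0)\in E$,

$$
\begin{aligned}
\pi(a)+\pi(b)&=L_aL_b(0)=\pi(a*b),\\
\pi(a)\bullet\pi(b)&=\pi\bigl(a\circ(b\vdash0)\bigr)=\pi\bigl((a\circ b)\vdash\lambda_a(0)\bigr)=\pi(a\circ b).
\end{aligned}
$$

So $\pi$ is a surjective homomorphism, and both operations on $G$ are associative. Applying $\pi$ to

$$0\vdash a=a=a\dashv0,\qquad 0\circ a=a,\qquad a\circ0=a\vdash\lambda_a(0)$$

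shows that both have identity $0$. The equations $a\vdash x=0$ and $a\circ y=0$ are solvable in $D$, so both monoids have right inverses and are groups. Applying $\pi$ to (3), (4) and (5) gives the skew brace law, together with

$$
\pi\lambda_a(b)=\varphi_{\pi(a)}(\pi(b)),\qquad
(\pi\times\pi)\,r=r_G\,(\pi\times\pi),\qquad
\pi C_a(b)=-\pi(a)+\pi(b)+\pi(a).
\tag{9}
$$

*The pair.* By (9), the bijections $C_g$ and $\lambda_g$ preserve both $E=\pi^{-1}(0)$ and its complement. They therefore restrict to permutations $\psi_g$ and $\sigma_g$ of $E$. For $g,h\in G$ and $(u,v)=r(g,h)$, we have

$$C_{g\triangleright h}C_g=C_gC_h,\qquad \lambda_g\lambda_h=\lambda_u\lambda_v,\qquad \lambda_gC_h=C_u\lambda_g.$$

The first identity is Remark 1. The second is the first coordinate of the braid relation. The third holds because the automorphism $\lambda_g$ preserves (5), and $u=\lambda_g(h)$. Restricting to $E$ and using (8) and (9) gives (6).

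*The isomorphism.* Every $a\in D$ can be written uniquely as $g\vdash e$ with $g\in G$ and $e\in E$. Indeed, we must take $g=\pi(a)$ and $e=L_g^{-1}(a)$, and this $e$ lies in $E$ because $g+\pi(e)=g$. By (8) and (9),

$$
\begin{aligned}
\lambda_{g\vdash e}(h\vdash f)&=\lambda_g(h)\vdash\lambda_g(f)=\varphi_g(h)\vdash\sigma_g(f),\\
(g\vdash e)\triangleright(h\vdash f)&=L_g^{-1}R_gL_h(f)=L_g^{-1}L_hL_gC_g(f)=(-g+h+g)\vdash\psi_g(f).
\end{aligned}
$$

These are the formulas (7). ∎
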